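\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Bounded and dense orbits via mixing]{Bounded and dense orbits of commuting diagonal flows via mixing}
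\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Kleinbock and Wu: the points of $\SL_3(\RR)/\SL_3(\ZZ)$ whose orbit is bounded for a given regular diagonal flow, and dense for each of countably many other diagonal flows, form a set of full Hausdorff dimension. The proof also shows that this set is thick.

The only dynamical input is the Howe--Moore mixing theorem, with no rate. Entropy and measure rigidity are replaced by an elementary fact about the intersection point of two random lines in the plane.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Orbits of mixed type}
Let $F=\{g_t:t\in\RR\}$ be a flow on a metric space $X$, and put $F^+:=\{g_t:t>0\}$. Write $B(F)$ for the set of points whose $F$-orbit is relatively compact, and $D(F^+)$ for the set of points whose $F^+$-orbit is dense. A subset of $X$ is called {\sl thick} if it has full Hausdorff dimension inside every nonempty open set. For a mixing diagonalizable flow on a noncompact homogeneous space of finite volume, $D(F^+)$ is conull, whereas $B(F)$ is null but thick \cite{KM96}. Neither fact tells us whether $B(F_1)$ meets $D(F_2^+)$ for two such flows $F_1$ and $F_2$.

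Questions of this kind go back to the study of numbers that are normal in one base and not in another, see Schmidt \cite{S60}. Bergelson, Einsiedler and Tseng \cite{BET15} used measure rigidity to treat commuting maps of tori and of compact homogeneous spaces. Kleinbock and Wu \cite{KW25} then carried this approach over to the noncompact space $X_3=\SL_3(\RR)/\SL_3(\ZZ)$. A related problem for a single flow is studied in \cite{EKR25}.

Let $A$ be the group of positive diagonal matrices in $G=\SL_3(\RR)$, and let $\fa$ be its Lie algebra. One-parameter subgroups are assumed to be nontrivial. The subgroup $\{e^{tv}:t\in\RR\}$ of $A$ is {\sl regular} if the diagonal entries of $v\in\fa$ are distinct. We will prove the following.

\begin{theorem}\label{T:main}
Let $F_1$ be a regular one-parameter subgroup of $A$, and let $F_{2,j}$ $(j\in\NN)$ be one-parameter subgroups of $A$ different from $F_1$. Then
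$$
B(F_1)\cap\bigcap_{j\in\NN}D(F_{2,j}^+)
$$
is thick in $X_3$. In particular, it has full Hausdorff dimension.
\end{theorem}

\begin{remark}
The last assertion is \cite[Theorem 1.2]{KW25}, and thickness was left open in \cite[Remark 1.3]{KW25}. Our proof applies without change to any lattice in $G$. Like the original one, it uses the regularity of $F_1$.
\end{remark}

\subsection{The method and its sources}
The proof in \cite{KW25} is the only earlier one we know. It starts from the dimension theorem of \cite{KM96}. It then uses a comparison of entropy with dimension, the variational principle, the Ledrappier--Young formula, a bound for entropy in the cusp, Shi's work on leafwise measures \cite{Shi12}, and the measure classification of Einsiedler, Katok and Lindenstrauss \cite{EKL06}. We use none of these. Apart from basic real analysis we need only the mixing theorem of Howe and Moore \cite{HM79}: if $m$ is the $G$-invariant probability measure on $X_3$, $f_1\in L^\infty(m)$ and $f_2\in L^1(m)$, then
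\begin{equation}\label{E:mixing}
\int f_1(gx)f_2(x)\,dm(x)\to m(f_1)\,m(f_2)\qquad\text{as }g\to\infty\text{ in }G.
\end{equation}

The key observation is that, modulo $F_1$, every other diagonal flow becomes one of the two singular flows
\begin{equation}\label{E:ct}
c_t=\diag(e^t,e^{-2t},e^t)\qquad\text{or}\qquad c_t=\diag(e^{-t},e^{2t},e^{-t}).
\end{equation}
Locally and up to the action of $A$, a point $x\in X_3$ is a pair of flags, one governing the past of its $F_1$-orbit and the other governing the future. Each flag determines a line in a plane, and the unstable coordinate of $x$ for $c_t$ is the point where these lines meet. If the flags are independent random variables of dimension greater than $2$, this point has a density, and mixing forces $c_tx$ to equidistribute. So it suffices to build a random bounded $F_1$-orbit, of almost full dimension, whose past and future are nearly independent at a sequence of times. We obtain it from a random word in the lattice.

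The separate tools are classical. Lemma~\ref{L:lines} is a variant of Kaufman's $L^2$ proof \cite{K68} of Marstrand's projection theorem \cite{M54}; see \cite{O19} for related results on radial projections. Lemmas~\ref{L:thicken} and~\ref{L:count} are Margulis' thickening and counting arguments \cite{M04}, the latter in the wavefront form of \cite{EM93}. Building bounded orbits from mixing is the idea of \cite{KM96}. Our words behave like those in Benoist's Schottky semigroups \cite{B97}; large semigroups of this kind are constructed in \cite{Sk25}. Projection theorems were applied to normal numbers by Hochman and Shmerkin \cite{HS15}, and large dimension was combined with mixing by Venkatesh \cite{V10}. What we believe to be new is the reduction to two independent lines, together with the construction that supplies the independence.

\subsection{Organization of the paper}
In Section~\ref{S:proj} we prove the equidistribution statement for independent flags. Section~\ref{S:proof} constructs the random orbit and derives Theorem~\ref{T:main} in three steps.

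\section{Projection Arguments: Equidistribution for Independent Flags}\label{S:proj}

\subsection{Horospherical coordinates}\label{S:coord}
Let $H$ and $H^-$ be the upper and lower triangular unipotent subgroups of $G$. We identify each with $\RR^3$ through its three free entries, and use sup norms on $\RR^d$ and on $\fa$. The set $H^-AH$ is open in $G$, and its elements factor uniquely and smoothly as
$$
g=g^-e^{\delta(g)}g^+,\qquad g^-\in H^-,\quad\delta(g)\in\fa,\quad g^+\in H.
$$
Fix a point $x_*\in X_3$. Let $V\subset H$ and $V^-\subset H^-$ be the cubes $[-\eta,\eta]^3$, where $0<\eta\le1/4$ is so small that $VV^-\subset H^-AH$ and $\|\delta\|\le1$ on $VV^-$. If $g_1,g_2\in H^-AH$ satisfy $g_1^+\in V$ and $g_2^-\in V^-$, then $g_1g_2\in H^-AH$ and
\begin{equation}\label{E:add}
\|\delta(g_1g_2)-\delta(g_1)-\delta(g_2)\|=\|\delta(g_1^+g_2^-)\|\le1.
\end{equation}
For $k\in V^-$ and $h\in V$, put $\la k,h\ra:=\big((hk)^-\big)^{-1}h$. This is a smooth function of $(k,h)$, and since $H^-\cap AH=\{1\}$, it is characterized by
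\begin{equation}\label{E:bracket}
H^-h\cap AHk^{-1}=\{\la k,h\ra\}.
\end{equation}
One should think of $k$ and $h$ as the past and future flags of the point $\la k,h\ra x_*$.

A measure on $\RR^d$ is {\sl $(M,s)$-Frostman} if every ball of radius $r>0$ has measure at most $Mr^s$. We apply the same term to a random variable with such a law.

\subsection{The intersection of two random lines}
Let $S=(-\frac12,\frac12)^2$. For $\xi=(\alpha,\beta)$ and $\xi'=(\alpha',\beta')$ in $S$, the lines
\begin{equation}\label{E:lines}
z_2=\alpha z_1+\beta,\qquad z_1=\alpha'z_2+\beta'
\end{equation}
meet at a single point $z\in[-1,1]^2$. Put $J:=1-\alpha\alpha'\ge3/4$. Given measures $\mu,\mu'$ on $S$, let $\mu\wedge\mu'$ be the image of $J^{-1}\,d\mu(\xi)\,d\mu'(\xi')$ under $(\xi,\xi')\mapsto z$.

\begin{lemma}\label{L:lines}
Fix $M>0$, and let $\cM$ be the set of $(M,3/2)$-Frostman measures with compact support in $S$. There is a compact set $\cK\subset L^1(\RR^2)$ such that $\mu\wedge\mu'$ has a density in $\cK$ for all $\mu,\mu'\in\cM$.
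\end{lemma}

\begin{proof}
Let $\cM_0$ be the set of $\varphi\in C_c(S)$ that are densities of measures in $\cM$. It suffices to find $\cK$ for these measures. Indeed, mollifying $\mu$ and $\mu'$ at small scales gives elements of $\cM_0$. This exhibits $\mu\wedge\mu'$ as a weak limit of measures with densities in $\cK$, and a subsequence of these densities converges in norm.

Choose a continuous $\chi:\RR\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ off $[-2,2]$, and set
$$
R\varphi(z_1,z_2):=\chi(z_1)\int\varphi(\alpha,z_2-\alpha z_1)\,d\alpha.
$$
The substitution $(\beta,\beta')=(z_2-\alpha z_1,\,z_1-\alpha'z_2)$ has Jacobian $J$ in absolute value. So if $\mu,\mu'$ have densities $\varphi,\varphi'\in\cM_0$, then $\mu\wedge\mu'$ has density $R\varphi(z_1,z_2)\,R\varphi'(z_2,z_1)$. Multiplication $L^2\times L^2\to L^1$ is continuous, so it remains to show that $R\cM_0$ is relatively compact in $L^2(\RR^2)$.

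For any real $\varphi\in C_c(S)$, expand the square and substitute $(\beta,\beta')=(z_2-\alpha z_1,\,z_2-\alpha'z_1)$. This gives
\begin{equation}\label{E:energy}
\|R\varphi\|_2^2=\iint K(\xi-\xi')\,\varphi(\xi)\varphi(\xi')\,d\xi\,d\xi',\qquad K(\alpha,\beta):=\frac{\chi(-\beta/\alpha)^2}{|\alpha|},
\end{equation}
where $K(0,\beta):=0$. The kernel $K$ vanishes for $|\beta|\ge2|\alpha|$. Hence it is continuous away from the origin, and $K(\xi)\le2/\|\xi\|$. Summing the Frostman bound over dyadic annuli, we get
\begin{equation}\label{E:diag}
\iint_{\|\xi-\xi'\|\le r}K(\xi-\xi')\,\varphi(\xi)\varphi'(\xi')\,d\xi\,d\xi'=O_M(r^{1/2})\qquad(\varphi,\varphi'\in\cM_0).
\end{equation}
Any sequence in $\cM_0$ has a subsequence $(\varphi_i)$ that converges weakly as measures. Apply \eqref{E:energy} to $\varphi_i-\varphi_j$, and split $K$ into a continuous function and a remainder bounded by $K\cdot1_{\{\|\xi\|\le r\}}$. The contribution of the continuous part tends to $0$ as $i,j\to\infty$, and that of the remainder is $O_M(r^{1/2})$ by \eqref{E:diag}. Since $r$ is arbitrary, $(R\varphi_i)$ is a Cauchy sequence in $L^2$.
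\end{proof}

\subsection{Translates by the singular flows}
According to the two cases in \eqref{E:ct}, define for $z\in\RR^2$
\begin{align*}
u(z)&=1+z_1E_{12}+z_2E_{32}, & Q&=\{q\in G:q_{12}=q_{32}=0\},\\
\text{or}\qquad u(z)&=1+z_1E_{21}+z_2E_{23}, & Q&=\{q\in G:q_{21}=q_{23}=0\},
\end{align*}
where $E_{ij}$ are the matrix units. The groups $Q$ and $u(\RR^2)$ have complementary Lie algebras. The map $q\mapsto c_tqc_t^{-1}$ multiplies two off-diagonal entries of $q\in Q$ by $e^{-3t}$ and fixes the others. We denote its limit as $t\to+\infty$ by $\bar q$. We will often use that every $f\in C_c(X_3)$ is uniformly continuous: $\sup_x|f(gx)-f(x)|\to0$ as $g\to1$.

\begin{lemma}\label{L:thicken}
For $f\in C_c(X_3)$, uniformly for $\varphi$ in any compact subset of $L^1(\RR^2)$,
$$
\int\big(f(c_tu(z)x_*)-m(f)\big)\varphi(z)\,dz\to0\qquad\text{as }t\to+\infty.
$$
\end{lemma}

\begin{proof}
These functionals of $\varphi$ are uniformly bounded, so it is enough to treat a single probability density $\varphi$. Let $z$ have density $\varphi$, and let $q$ be independent of $z$ and uniform in a small neighborhood of $1$ in $Q$. The law of $qu(z)x_*$ is absolutely continuous, so $\EE f(c_tqu(z)x_*)\to m(f)$ by \eqref{E:mixing}. Since $c_tqc_t^{-1}$ stays near $1$, shrinking the neighborhood makes $|f(c_tqu(z)x_*)-f(c_tu(z)x_*)|$ arbitrarily small, uniformly in $z$ and $t\ge0$.
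\end{proof}

\begin{proposition}\label{P:equi}
Fix $M>0$. For each $i\in\NN$ let $k_i\in V^-$ and $h_i\in V$ be independent $(M,5/2)$-Frostman random variables, and let $t_i\to+\infty$. Then, for either flow in \eqref{E:ct} and every $f\in C_c(X_3)$,
$$
\EE f\big(c_{t_i}\la k_i,h_i\ra x_*\big)\to m(f).
$$
\end{proposition}

\begin{proof}
We first write $g=\la k,h\ra$ in the form $qu(z)$ with $q\in Q$. In the first case of \eqref{E:ct}, the condition $gu(-z)\in Q$ says that the first and third rows of $g$ are orthogonal to $(-z_1,1,-z_2)$. By \eqref{E:bracket}, these rows are proportional to the first row of $h$ and the third row of $k^{-1}$. So the condition reads
$$
z_2=-(k^{-1})_{31}\,z_1+(k^{-1})_{32},\qquad z_1=-h_{13}\,z_2+h_{12}.
$$
In the second case, $u(z)g^{-1}\in Q$ says that the third and first columns of $g^{-1}$ are orthogonal to $(z_1,1,z_2)$. They are proportional to the third column of $h^{-1}$ and the first column of $k$, so the condition reads
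$$
z_2=-(h^{-1})_{13}\,z_1-(h^{-1})_{23},\qquad z_1=-k_{31}\,z_2-k_{21}.
$$
In both cases we have a system \eqref{E:lines}, with coefficients in $[-\frac5{16},\frac5{16}]$, in which {\sl one line depends only on $k$ and the other only on $h$}. In particular $z$, $q$ and $J$ are continuous functions of $(k,h)$. Up to signs, the coefficients of each line are two of the three coordinates of $k^{\pm1}$ or $h^{\pm1}$. So the preimage in $V^-$ or $V$ of a ball of radius $r\le1$ in the coefficient plane is covered by $O(1/r)$ balls of radius $r$. Hence the coefficient pairs attached to $k_i$ and $h_i$ are $(M',3/2)$-Frostman, with $M'$ independent of $i$.

Put $\Phi_{k,h}(x):=J\cdot\big(f(\bar qx)-m(f)\big)$. By uniform continuity, $\Phi_{k,h}$ depends continuously on $(k,h)$ in the sup norm, and
$$
f\big(c_t\la k,h\ra x_*\big)-m(f)=J^{-1}\Phi_{k,h}(c_tu(z)x_*)+o(1)
$$
uniformly as $t\to+\infty$. Given $\eps>0$, partition $V^-$ and $V$ into finitely many Borel cells so that on each product of two cells, $\Phi_{k,h}$ is within $\eps$ of one of its values $\Phi$. Replacing $\Phi_{k,h}$ by these values changes the expectation by at most $2\eps$. By independence, a product of two cells then contributes
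$$
\int\Phi(c_{t_i}u(z)x_*)\,d(\mu_i\wedge\mu_i')(z).
$$
Here $\mu_i$ and $\mu_i'$ are obtained by restricting the two laws to the cells and mapping them to the coefficient plane, so they are $(M',3/2)$-Frostman. Since $\Phi$ is a function in $C_c(X_3)$ minus its mean, the integral tends to $0$ by Lemmas~\ref{L:lines} and~\ref{L:thicken}. As $\eps$ is arbitrary, the proposition follows.
\end{proof}

\section{Random Words: Proof of Theorem \ref{T:main}}\label{S:proof}

After conjugating by a signed permutation matrix, we may assume that $F_1=\{e^{tv}:t\in\RR\}$ with $v=\diag(v_1,v_2,v_3)$ and $v_1>v_2>v_3$. Let $\Gamma$ be the stabilizer of $x_*$ in $G$. For a large parameter $T$, put
$$
a:=e^{Tv},\qquad\Delta:=e^{2T(v_1-v_3)},\qquad\lambda:=\min\{v_1-v_2,\,v_2-v_3\}>0.
$$
The letter $C$ stands for constants that may depend on $x_*$ and $\eta$, but {\sl not on $T$}.

\subsection{Step 1: An alphabet in the lattice}
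For $\theta\in\fa$ with $\|\theta\|\le5$, let
$$
\cA(\theta):=\big\{\gamma\in\Gamma\cap H^-AH:\ \gamma^-\in\tfrac12V^-,\ \gamma^+\in\tfrac12V,\ \|\delta(\gamma)-Tv+\theta\|\le1\big\},
$$
where $\frac12V^-$ and $\frac12V$ are the cubes $[-\eta/2,\eta/2]^3$. The union $\cA$ of these sets is bounded in $G$, hence finite. We call its elements {\sl letters}.

\begin{lemma}\label{L:count}
If $T$ is large, then $\#\cA(\theta)\ge\Delta/C$ whenever $\|\theta\|\le5$.
\end{lemma}

\begin{proof}
For large $T$, the matrix $d:=e^{Tv-\theta}$ has diagonal entries $d_1>d_2>d_3$. Let $\Omega$ be a small compact symmetric neighborhood of $1$ in $G$. Given $\omega_1,\omega_2\in\Omega$, write $\omega_1=ph$ and $(d^{-1}hd)\,\omega_2=p'h'$, with $p,p'\in H^-A$ and $h,h'\in H$. Then
$$
\omega_1d\,\omega_2=p\,(dp'd^{-1})\cdot d\cdot h'.
$$
The conjugations $h\mapsto d^{-1}hd$ and $p'\mapsto dp'd^{-1}$ only shrink off-diagonal entries. So these factorizations exist, and $p\,(dp'd^{-1})$ and $h'$ are near $1$, uniformly in $d$. We can therefore fix $\Omega$, independently of $T$ and $\theta$, so that $\Gamma\cap\Omega d\Omega\subset\cA(\theta)$. If $m_G$ is the Haar measure on $G$ compatible with $m$, this gives
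$$
m(\Omega x_*\cap d\Omega x_*)\le\sum_{\gamma\in\cA(\theta)}m_G(\Omega\gamma\cap d\Omega).
$$
By \eqref{E:mixing}, the left side is at least $m(\Omega x_*)^2/2$ for large $T$. If $g_0\in\Omega\gamma\cap d\Omega$, then $(\Omega\gamma\cap d\Omega)g_0^{-1}\subset\Omega^2\cap d\Omega^2d^{-1}$. An element $g$ of the last set lies near $1$, where the entries other than $g_{33}$ are coordinates on $G$, and satisfies $|g_{ij}|\le Cd_i/d_j$ for $i>j$. So each term of the sum is at most $C(d_3/d_1)^2\le C/\Delta$.
\end{proof}

Let $\Leb$ denote the normalized Lebesgue measure on $V$ or on $V^-$.

\begin{lemma}\label{L:ifs}
If $T$ is large, then for each $\gamma\in\cA$ the formulas
$$
\phi_\gamma(h):=(h\gamma)^+,\qquad\psi_\gamma(k):=(\gamma k)^-
$$
define maps $V\to V$ and $V^-\to V^-$ with Lipschitz constant at most $\rho:=e^{-\lambda T/2}\le1/2$. Moreover $\sum_{\gamma\in\cA}(\phi_\gamma)_*\Leb\le C\Delta\,\Leb$, and likewise for $\psi_\gamma$.
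\end{lemma}

\begin{proof}
By transposition it is enough to consider $\phi_\gamma$. Put $d=e^{\delta(\gamma)}$, and note that $\|\delta(\gamma)-Tv\|\le6$. For $h\in V$ write $h\gamma^-=p\,(h\gamma^-)^+$, where $p$ lies in a fixed compact subset of $H^-A$. Then
\begin{equation}\label{E:phi}
h\gamma=p\,d\,\phi_\gamma(h),\qquad\phi_\gamma(h)=d^{-1}(h\gamma^-)^+d\cdot\gamma^+.
\end{equation}
Thus $\phi_\gamma$ is a composition of three maps. The first is $h\mapsto(hk)^+$ with $k=\gamma^-$. It has the smooth inverse $h\mapsto(hk^{-1})^+$, so by compactness its derivative is bounded and its Jacobian is bounded away from $0$, uniformly for $(k,h)\in V^-\times V$. The second is conjugation by $d^{-1}$, which is linear, of norm at most $Ce^{-\lambda T}$ and determinant at least $1/(C\Delta)$. The third is right translation by $\gamma^+$, which preserves volume and is $2$-Lipschitz. Hence $\phi_\gamma$ is injective and $Ce^{-\lambda T}$-Lipschitz, has Jacobian at least $1/(C\Delta)$ in absolute value, and takes values within $Ce^{-\lambda T}$ of $\gamma^+\in\frac12V$.

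It remains to check that each $h'\in V$ lies in at most $C$ of the sets $\phi_\gamma(V)$. By \eqref{E:phi}, $h'\in\phi_\gamma(V)$ implies $\gamma\in\Omega_1ah'$, for a compact set $\Omega_1\subset G$ independent of $T$. The number of such $\gamma$ is at most $\#(\Gamma\cap\Omega_1\Omega_1^{-1})$.
\end{proof}

\subsection{Step 2: A random bounded orbit}
Given a sequence of letters $(\gamma_n)_{n\in\ZZ}$ and integers $l\le n$, define a word and its {\sl drift} by
$$
W_{l,n}:=\gamma_{n-1}\cdots\gamma_l,\qquad\theta_{l,n}:=\delta(W_{l,n})-(n-l)Tv,
$$
with $W_{n,n}=1$. To see that the drift is defined, apply Lemma~\ref{L:ifs} repeatedly. For $h\in V$ and $k\in V^-$ it shows that $hW_{l,n}$ and $W_{l,n}k$ lie in $H^-AH$, with
\begin{equation}\label{E:compose}
(hW_{l,n})^+=\phi_{\gamma_l}\circ\dots\circ\phi_{\gamma_{n-1}}(h),\qquad
(W_{l,n}k)^-=\psi_{\gamma_{n-1}}\circ\dots\circ\psi_{\gamma_l}(k).
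\end{equation}
In particular $W_{l,n}^+\in V$ and $W_{l,n}^-\in V^-$. So by \eqref{E:add}, when two words are concatenated their drifts add, up to an error of norm at most $1$. Consequently:
\begin{equation}\label{E:correct}
\parbox{0.82\textwidth}{\sl if a word has drift $\theta$ with $\|\theta\|\le5$, then attaching a letter from $\cA(\theta)$ at either end gives a word whose drift has norm at most $2$.}
\end{equation}

We now choose the letters at random, in blocks. Inside a block we correct only the drift accumulated in that block, which makes it independent of the earlier letters. The exception is its last letter, which corrects the total drift. Precisely, let $r_0=0$ and $r_i=i!$ for $i\ge1$. For $r_i\le n<r_{i+1}$, given $\gamma_0,\dots,\gamma_{n-1}$, choose $\gamma_n$ uniformly from
$$
\cA(\theta_{r_i,n})\quad\text{if }n<r_{i+1}-1,\qquad\qquad\cA(\theta_{0,n})\quad\text{if }n=r_{i+1}-1.
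$$
By \eqref{E:correct} and induction on $n$, we have $\|\theta_{0,r_i}\|\le2$ and $\|\theta_{r_i,n}\|\le2$ for $r_i\le n<r_{i+1}$, and hence $\|\theta_{0,n}\|\le5$. So the rule always makes sense. Independently of these choices, choose $\gamma_{-n-1}$ for $n=0,1,\dots$ by the mirror rule, with $\theta_{-n,-r_i}$ and $\theta_{-n,0}$ in place of $\theta_{r_i,n}$ and $\theta_{0,n}$. The resulting sequence has three properties.
\begin{itemize}
\item[(W1)] $\|\theta_{0,n}\|\le5$ and $\|\theta_{-n,0}\|\le5$ for all $n\ge0$.
\item[(W2)] Any $N$ consecutive letters take prescribed values with probability at most $(C/\Delta)^N$.
\item[(W3)] Let $i\ge1$, $L_i:=i\cdot i!-1$ and $n\in\{0,i!,-i!\}$. Then the strings $(\gamma_j)_{n-L_i\le j<n}$ and $(\gamma_j)_{n\le j<n+L_i}$ are independent.
\end{itemize}
Here (W2) follows from Lemma~\ref{L:count}. Property (W3) is clear for $n=0$. For $n=\pm i!$, the string farther from the origin is a block without its last letter, and the rule producing it does not refer to any letter chosen earlier.

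By \eqref{E:compose} and the contraction property, the limits
$$
k_n:=\lim_{N\to\infty}W_{n-N,n}^-\in V^-,\qquad h_n:=\lim_{N\to\infty}W_{n,n+N}^+\in V
$$
exist, and the $N$-th terms are within $\rho^N$ of them. They satisfy
\begin{equation}\label{E:shift}
k_n=(W_{l,n}k_l)^-,\qquad h_l=(h_nW_{l,n})^+\qquad(l\le n).
\end{equation}
Put $x_n:=\la k_n,h_n\ra x_*$ and $Z:=\{e^\theta:\theta\in\fa,\ \|\theta\|\le6\}$.

\begin{lemma}\label{L:track}
For every $n\in\ZZ$ we have $a^nx_0\in Zx_n$. In particular, $x_0\in B(F_1)$.
\end{lemma}

\begin{proof}
Let $l\le n$, $W=W_{l,n}$ and $g=e^{-\delta(h_nW)}\la k_n,h_n\ra W$. By \eqref{E:bracket} and \eqref{E:shift},
$$
g\in e^{-\delta(h_nW)}H^-h_nW=H^-h_l,\qquad gk_l\in A\la k_n,h_n\ra k_nAH=AH.
$$
So $g=\la k_l,h_l\ra$. Since $W$ fixes $x_*$, we get $x_n=e^{\delta(h_nW)}x_l$. If $l=0$ or $n=0$, then $\|\delta(h_nW)-(n-l)Tv\|\le6$ by \eqref{E:add} and (W1). This proves the first claim. The second follows because all $x_n$ lie in the compact set $\la V^-,V\ra x_*$.
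\end{proof}

\begin{lemma}\label{L:frostman}
Let $0<\eps\le1/2$. If $T$ is large enough, there is $M\ge1$ such that $k_n$ and $h_n$ are $(M,3-\eps)$-Frostman for all $n\in\ZZ$.
\end{lemma}

\begin{proof}
We treat $h_n$; the argument for $k_n$ is the same. Only radii $r<1$ matter. Choose $N\ge1$ with $\rho^N\le r<\rho^{N-1}$. In the formula
$$
h_n=\phi_{\gamma_n}\circ\dots\circ\phi_{\gamma_{n+N-1}}(h_{n+N}),
$$
replace $h_{n+N}$ by a uniform point of $V$ independent of the letters. This moves $h_n$ by at most $r$. By (W2) and Lemma~\ref{L:ifs}, the law of the new point is at most $(C/\Delta)^N(C\Delta)^N\Leb=C_1^N\Leb$, where $C_1\ge1$ does not depend on $T$. Take $T$ so large that $C_1\le\rho^{-\eps}$. Then $C_1^N\le C_1r^{-\eps}$, so $h_n$ lies in a given ball of radius $r$ with probability at most $C_1r^{-\eps}(2r/\eta)^3$.
\end{proof}

\subsection{Step 3: Density and dimension}
Fix $\eps$ and $T$ as in Lemma~\ref{L:frostman}. In particular, all $k_n$ and $h_n$ are $(M,5/2)$-Frostman. Note that the random point $x_0$ was built without reference to a second flow.

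\begin{proposition}\label{P:dense}
Let $F_2=\{b_t:t\in\RR\}$ be a one-parameter subgroup of $A$ different from $F_1$. Then $x_0\in D(F_2^+)$ almost surely.
\end{proposition}

\begin{proof}
As $v_1\ne v_3$, the vectors $v$ and $\diag(1,-2,1)$ form a basis of $\fa$. Since $F_2\ne F_1$, after rescaling $t$ by a positive factor we have $b_t=c_te^{\tau tTv}$, where $\tau\in\RR$ and $c_t$ is one of the flows \eqref{E:ct}. Put $t_i=i!/|\tau|$ if $\tau\ne0$, and $t_i=i!$ otherwise. Then
\begin{equation}\label{E:change}
b_{t_i}=c_{t_i}a^{n_i},\qquad\text{where }n_i:=\tau t_i\in\{0,i!,-i!\}.
\end{equation}
We claim that
\begin{equation}\label{E:equi}
\EE f(c_{t_i}x_{n_i})\to m(f)\qquad\text{for all }f\in C_c(X_3).
\end{equation}
Let $f_i(k,h):=f(c_{t_i}\la k,h\ra x_*)$. Conjugation by $c_{t_i}$ multiplies matrix entries by at most $e^{3t_i}$, and $e^{3t_i}\rho^{L_i}\to0$ because $L_i/t_i\to\infty$. So moving $k$ and $h$ by at most $\rho^{L_i}$ changes $f_i(k,h)$ by $o(1)$, uniformly. Write $n=n_i$ and $L=L_i$, and let tildes refer to an independent copy of the sequence of letters. Using (W3) for the middle equality, we get
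\begin{align*}
\EE f_i(k_n,h_n)&=\EE f_i\big(W_{n-L,n}^-,W_{n,n+L}^+\big)+o(1)\\
&=\EE f_i\big(W_{n-L,n}^-,\widetilde W_{n,n+L}^+\big)+o(1)=\EE f_i(k_n,\tilde h_n)+o(1).
\end{align*}
Now \eqref{E:equi} follows from Proposition~\ref{P:equi}.

Let $O\subset X_3$ be a nonempty open set, and let $Y:=\{x\in X_3:F_2^+x\cap O=\varnothing\}$. Then $Y$ is closed, and $b_tY\subset Y$ for $t>0$. The set $ZY$ is also closed, and it is disjoint from $D(F_2^+)$ because $Z$ commutes with $F_2$. The flow $F_2$ is ergodic by \eqref{E:mixing}, so $m(ZY)=0$. If $x_0\in Y$, then $c_{t_i}x_{n_i}\in ZY$ for all $i$, by \eqref{E:change} and Lemma~\ref{L:track}. Hence, for any $f\in C_c(X_3)$ with $0\le f\le1$ that vanishes on $ZY$,
$$
\PP(x_0\in Y)\le1-\EE f(c_{t_i}x_{n_i})\to1-m(f).
$$
We can take $m(f)$ arbitrarily close to $1$, so $\PP(x_0\in Y)=0$. Letting $O$ run through a countable base of the topology finishes the proof.
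\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $U\subset X_3$ be a nonempty open set, and take $x_*\in U$. Since $\la1,h\ra=h$ and $\la k,1\ra=k^{-1}$, the map $(\zeta,k,h)\mapsto e^\zeta\la k,h\ra x_*$, where $\zeta\in\fa$, is a local diffeomorphism at $(0,1,1)$. Choose $\eta$ in Section~\ref{S:coord} so small that this map is a bi-Lipschitz embedding of $\{\|\zeta\|\le\eta\}\times V^-\times V$ into $U$.

Given $0<\eps\le1/2$, construct $x_0$ as above, and let $\zeta$ be uniform in $\{\|\zeta\|\le\eta\}$ and independent of the letters. The sets $B(F_1)$ and $D(F_{2,j}^+)$ are $A$-invariant. So, by Lemma~\ref{L:track} and Proposition~\ref{P:dense}, almost surely
$$
e^\zeta x_0\in\Sigma:=U\cap B(F_1)\cap\bigcap_{j\in\NN}D(F_{2,j}^+).
$$
The variables $\zeta$, $k_0$ and $h_0$ are independent, because $k_0$ depends only on $(\gamma_n)_{n<0}$ and $h_0$ only on $(\gamma_n)_{n\ge0}$. By Lemma~\ref{L:frostman}, their joint law is Frostman with exponent $2+2(3-\eps)$. The mass distribution principle now gives $\dim\Sigma\ge8-2\eps$. Letting $\eps\to0$, we obtain $\dim\Sigma=8=\dim X_3$.
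\end{proof}

\end{document}
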